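\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\uexp}{\overline{\exp}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}

\title{PI-exponents of algebras with an adjoined unit\\ and of finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the PI-exponent of an algebra in characteristic zero can
change when an external unit is adjoined. If the exponent lies strictly
between $1$ and $2$, it always increases by exactly $1$. For every value
of the exponent from $2$ onwards, every increment in $[0,1]$ occurs. We
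also prove that the PI-exponent of every finite-dimensional algebra exists
and is an algebraic number, and we describe the set of its values, with
and without a unit.
\end{abstract}

\section{Introduction}

\subsection{}
Let $A$ be a not necessarily associative algebra over a field $F$ of
characteristic zero, and let $c_n(A)$ be the codimensions of its
identities. The limit $\exp(A)=\lim\sqrt[n]{c_n(A)}$, when it exists, is
called the PI-exponent of $A$. It exists and is an integer for associative
PI-algebras \cite{GZ1} and for finite-dimensional Lie \cite{ZLie}, Jordan
and alternative algebras \cite{GSZ}. In general it can be any real number
greater than $1$ \cite{GMZ}, and it can fail to exist even when $c_n(A)$
is exponentially bounded \cite{Z14}.

The known counterexamples are infinite-dimensional. In finite dimension,
existence was proved for simple algebras \cite{GZ2}, and the general case
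was left as an open problem (see \cite{RZ16,RZ20}).

\subsection{}
Let $A^\#$ be obtained from $A$ by adjoining an external unit. For an
associative PI-algebra, $\exp(A^\#)$ equals $\exp(A)$ or $\exp(A)+1$
\cite{GZ3}. Zaicev \cite{Z11} conjectured that the same alternative holds
for all algebras (see also \cite[\S1.2]{ZR}).

Zaicev and Repov\v s \cite{RZ15,ZR} proved $\exp(A^\#)=\exp(A)+1$ for
algebras built from periodic and Sturmian words. They deduced in \cite{ZR}
that every real number $\ge2$ is the exponent of a unital algebra, and
that the exponents of finite-dimensional unital algebras are dense in
$[2,\infty)$. Their algebras satisfy $x(yz)\equiv0$. Later Zaicev
\cite{Z17} showed that the upper exponent never increases by more than
$1$, and that under this identity the lower exponent increases by at
least $1$ (both results are restated in \cite{RZ20}). Unital algebras
without a PI-exponent were constructed in \cite{RZ20}.

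\subsection{}
Our first aim is to find the exact range of validity of the conjecture.
We prove that
\[
1<\exp(A)<2\quad\Longrightarrow\quad
\exp(A^\#)\text{ exists and equals }\exp(A)+1,
\]
with no assumption on the identities or the dimension of $A$
(Theorem~\ref{t1}). The threshold $2$ is sharp: the pairs
$(\exp(A),\exp(A^\#))$ that occur are exactly
\[
(0,1),\qquad(1,1),\qquad(\alpha,\alpha+1)\ \ (1\le\alpha<2),\qquad
(\alpha,\beta)\ \ (2\le\alpha\le\beta\le\alpha+1)
\]
(Theorem~\ref{t2}). The counterexamples to the conjecture are direct sums,
and the work lies in the positive statement. When $\exp(A)=1$ we show that
the upper exponent of $A^\#$ is $1$ or $2$, but we do not prove that the
limit exists.

Our second aim is to replace the density theorem of \cite{ZR} by an exact
description. We prove that $\exp(A)$ exists for \emph{every}
finite-dimensional algebra (Theorem~\ref{t3}). Let $E$ be the set of
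maxima of the function $\prod x_i^{-x_i}$ on rational polytopes of
probability vectors. The exponents of finite-dimensional algebras form the
set $\{0\}\cup E$, and those of unital ones form $\{1\}\cup(1+E)$
(Theorem~\ref{t4}). All these numbers are algebraic
(Corollary~\ref{c1}).

Several tools are borrowed. Proper polynomials go back to Specht (see
\cite{D}, and \cite{PS} for the nonassociative case), and the atoms of
\S3 resemble the primitive operations of Shestakov and Umirbaev. In \S4,
admissible sets are modelled on those of \cite{GZ1,ZLie}. We also use
Kemer's device of inserting as many radical elements as possible, the
Razmyslov--Zubrilin absorption of traces, and the description of
invariants by traces in the manner of Procesi \cite{P}. Finite generation
of the algebra of operator traces is due to Elduque and Iltyakov
\cite{EI}.

\section{Basic notions and constructions}

\subsection{}
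Let $P_n$ be the space of multilinear nonassociative polynomials in
$x_1,\dots,x_n$. Put $P_n(A)=P_n/(P_n\cap\Id(A))$,
$c_n(A)=\dim P_n(A)$ and $\uexp(A)=\limsup\sqrt[n]{c_n(A)}$. Products
without brackets are left-normed. Every monomial of degree $n+1$ has a
submonomial $x_ix_j$, so
\begin{equation}\label{cherry}
c_{n+1}(A)\le n(n+1)\,c_n(A).
\end{equation}

A multilinear polynomial is an identity of $A^\#$ if and only if every
polynomial obtained from it by replacing some (possibly none) of the
variables by $1$ is an identity of $A$. Here a constant counts as an
identity only if it is zero. Thus $\Id(A)$ determines $\Id(A^\#)$.

The spaces $P_n\cap\Id(A)$ are defined over a countable subfield of $F$,
as is $A$ itself if $\dim A<\infty$. Such a subfield embeds in $\CC$, and
extension of scalars preserves codimensions. So in proving statements
about a given algebra we may take $F=\CC$. The examples below are defined
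over $\mathbb Q$.

\subsection{}
We use the representation theory of $S_n$ as in \cite{JK}. For
$\lambda\vdash n$ let $V_\lambda$ be the irreducible module, equipped with
an invariant Hermitian product. Put $d_\lambda=\dim V_\lambda$ and
$\bar\lambda=(\lambda_2,\lambda_3,\dots)$. Then
\begin{equation}\label{dim}
d_\lambda\le\binom n{\lambda_1}d_{\bar\lambda},\qquad\text{and}\qquad
d_\lambda\ge\frac1{n+1}\binom n{\lambda_1}d_{\bar\lambda}
\quad\text{if }\lambda_1\ge|\bar\lambda|.
\end{equation}
For the second inequality, take any standard tableau of shape
$(\lambda_1,|\bar\lambda|)$ and arrange its second row into any standard
tableau of shape $\bar\lambda$.

Let $n=k+j$, $T=\{1,\dots,k\}$ and $Q=\{k+1,\dots,n\}$. Suppose that
$0\ne w\in V_\lambda$ is $S_Q$-invariant and has type $\mu$ under $S_T$,
that is, lies in the $\mu$-isotypic component. By Pieri's rule
$\lambda/\mu$ is a horizontal strip. The sum of all transpositions acts on
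an irreducible module as the sum of the contents (column minus row) of its
boxes. Hence $w$ is an eigenvector of $\sum_{y\in T,\,t\in Q}(y\,t)$ with
eigenvalue
\[
\omega(\lambda,\mu)=\sum_{B\in\lambda/\mu}\operatorname{cont}(B)-\binom j2 .
\]

\begin{lemma}\label{content}
Put $a=\lambda_1-\mu_1$ and $i=j-a$. Then
\[
j(k-|\bar\lambda|)-2k^2\le\omega(\lambda,\mu)\le
\min\{\,j(\lambda_1-j),\ a\mu_1+i\mu_2\,\}.
\]
\end{lemma}

\begin{proof}
The $j$ boxes lie in distinct columns with indices at most $\lambda_1$,
which gives the first upper bound. The $a$ boxes in the first row have
total content $a\mu_1+\binom a2$. The other $i$ boxes lie in distinct
columns with indices at most $\mu_2+i$, so their total content is at most
$i\mu_2+\binom i2$. This gives the second upper bound.

Each of these $i$ boxes has content at least $-k$. Also $i\le\mu_1\le k$
and $\binom j2-\binom a2\le ij$. Therefore
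$\omega\ge(j-i)\mu_1-ij-ik\ge j(\mu_1-i)-2k^2$. Finally,
$\mu_1-i=k-|\bar\lambda|$.
\end{proof}

The next fact is a form of the known nonvanishing of compositions of Pieri
maps (Olver).

\begin{lemma}\label{branch}
If $\mu\subseteq\nu\subseteq\lambda$, then $w$ has a nonzero component of
type $\nu$ under $S_{|\nu|}$.
\end{lemma}

\begin{proof}
Expand $w$ in Young's orthogonal basis. Only tableaux in which
$1,\dots,k$ fill $\mu$ occur. Suppose $s,s+1\in Q$ lie in different rows
of such a tableau. They also lie in different columns, so their axial
distance has absolute value at least $2$. Invariance under $(s\ s+1)$ then
shows that this tableau and the one with $s,s+1$ interchanged have
coefficients that are both zero or both nonzero. These interchanges
connect all standard fillings of the strip, and some filling completes
$\nu$ first.
\end{proof}

\subsection{}
On the simplex $\Sigma_d=\{x\in\mathbb R^d: x_i\ge0,\ \sum x_i=1\}$ put
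$\Phi(x)=\prod x_i^{-x_i}$. Write $\Phi(t)=\Phi(t,1-t)$, and
$\Phi(\lambda)=\Phi(\lambda/n)$ for $\lambda\vdash n$. We use the standard
estimates
\begin{equation}\label{Phi}
\frac{\Phi(k/n)^n}{n+1}\le\binom nk\le\Phi(k/n)^n,\qquad
d_\lambda=n^{O(1)}\Phi(\lambda)^n .
\end{equation}
The second holds for partitions with a bounded number of rows
\cite[Lemma 2.1]{ZR}. The term $O(1)$ may have either sign. Define
\[
E=\Bigl\{\max_{\Delta}\Phi\ :\ d\ge1,\ \Delta\subseteq\Sigma_d
\text{ a nonempty convex polytope with rational vertices}\Bigr\}.
\]

\subsection{}
Let $Z$ and $S$ be disjoint finite sets of variables, called \emph{marked}
and \emph{ordinary}. Let $P(Z;S)$ be the space of multilinear polynomials
in $Z\cup S$, with $P(\varnothing;\varnothing)=F$. A polynomial is
\emph{proper} if it vanishes whenever one ordinary variable is replaced by
$1$. We write $fx_Q$ for the result of multiplying $f$ on the right
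successively by the variables in $Q$. The order is increasing unless
stated otherwise.

\begin{lemma}\label{proper}
Every $f\in P(Z;S)$ is a sum $\sum_{T\subseteq S}f_T\,x_{S\setminus T}$
with proper $f_T\in P(Z;T)$. Such a sum is an identity of $A^\#$ if and
only if every $f_T$ is.
\end{lemma}

\begin{proof}
Let $f|_T$ be obtained by replacing the variables of $S\setminus T$ by
$1$. Choose $T$ of least size with $f|_T\ne0$. Then $f|_T$ is proper.
Subtracting $f|_T\,x_{S\setminus T}$ from $f$ makes $f|_T$ zero and
changes $f|_{T'}$ only for $T'\supseteq T$. Repeating this gives the
decomposition. If $T$ is minimal with $f_T\notin\Id(A^\#)$, then
$f|_T\equiv f_T$ modulo $\Id(A^\#)$, so $f\notin\Id(A^\#)$. The converse
is clear.
\end{proof}

Take $Z=\varnothing$. Let $\pi_k(A)$ be the dimension of the image of the
proper polynomials in $P_k(A)$, with $\pi_0(A)=1$. A proper polynomial is
an identity of $A^\#$ exactly when it is an identity of $A$. Hence
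\begin{equation}\label{binom}
c_n(A^\#)=\sum_k\binom nk\pi_k(A),\qquad
\uexp(A^\#)=1+\limsup\sqrt[k]{\pi_k(A)}.
\end{equation}
In particular $\uexp(A^\#)\le\uexp(A)+1$, and $\uexp(A^\#)$ is either $1$
or at least $2$.

The last assertion of the following proposition is due to Zaicev
\cite{Z17} and contains the main theorem of \cite{ZR}. We include a short
proof, which also gives an exact formula.

\begin{proposition}\label{leftnil}
If $A$ satisfies $x(yz)\equiv0$, then $\pi_k(A)=c_k(A)$ for $k\ge3$.
Hence $\uexp(A^\#)=\uexp(A)+1$, and $\exp(A^\#)=\exp(A)+1$ whenever
$\exp(A)$ exists.
\end{proposition}

\begin{proof}
Put $(x,y,z)=(xy)z-x(yz)$. The polynomials $(x,y,z)$ and
\[
y(x,z,t)+(x,y,t)z-(x,yz,t)
\]
are proper. Modulo $\Id(A)$ they equal $xyz$ and $xytz$. If $f$ is proper,
so is $(f,y,z)\equiv fyz$. Thus every left-normed monomial of degree at
least $3$ is congruent to a proper polynomial. These monomials span
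$P_k(A)$, and \eqref{binom} applies.
\end{proof}

\section{Exponents of algebras with an adjoined unit}

The proof of Theorem~\ref{t1} runs as follows. We write polynomials as
proper parts multiplied by further variables, which modulo a filtration
commute with everything. When $\uexp(A)<2$, no large partition with half
of its boxes in the first row occurs in the cocharacter. We deduce that
many of the further variables add boxes to the first row, and that
removing them costs less than a factor $\uexp(A)$ per box. Thus almost
proper polynomials account for the whole growth.

\subsection{}
Fix an integer $H\ge2$. An \emph{operation} is an element of $P(Z;S)$ with
$Z\ne\varnothing$. Its \emph{inputs} are the marked variables, and its
\emph{degree} is $|S|$. We write $f\circ g$ for the substitution of $g$
into a specified input of $f$. For an input $z$ and a new ordinary
variable $x$, put
\[
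D_{x,z}f=f|_{z\mapsto zx}-fx .
\]
This operator preserves both properness and membership in $\Id(A)$.

The \emph{seeds} are the product $z_1z_2$ and all proper operations with
one input and degree between $1$ and $H$. For example,
$\kappa=(zx)x'-(zx')x$ is a seed. An \emph{atom} is obtained from a seed
by applying any number of operators $D$. A \emph{composite} is a rooted
tree of atoms substituted into one another. A single marked variable
counts as the empty composite. All composites are proper.

If $g$ is substituted for the input $z'$ of $f$, and $z$ is an input of
$g$, then
\[
D_{x,z}(f\circ g)=(D_{x,z'}f)\circ g+f\circ D_{x,z}g.
\]
Consequently $D$ takes a composite to a sum of composites with the same
number of atoms.

Let $G(Z;T)$ be the span of the composites in $P(Z;T)$. Let
$M^k=M^k(Z;S)$ be the span of all $gx_Q$, where $g\in G(Z;T)$,
$T\subseteq S$, $|T|\ge k$, and $Q=S\setminus T$ is taken in any order.

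\begin{lemma}\label{atoms}
Let $g,g'$ be composites of degrees $k,k'$.
\begin{itemize}
\item[(a)] Modulo $M^{k+1}$, the element $gx_Q$ does not depend on the
order of $Q$.
\item[(b)] We have $(gx_Q)\circ(g'x_{Q'})\equiv(g\circ g')x_{Q\cup Q'}$
modulo $M^{k+k'+1}$, and $D(gx_Q)\equiv(Dg)x_Q$ modulo $M^{k+2}$.
\item[(c)] Reordering the operators $D$ in one atom changes $g$ by a
combination of composites with more atoms.
\item[(d)] Every multilinear monomial of degree $n>H$ lies in $M^0(Z;S)$
for some division of its variables into $Z$ and $S$ with
$1\le|Z|\le n/H$.
\end{itemize}
\end{lemma}

\begin{proof}
Repeated use of $g\circ(ux)=(g\circ u)x+(Dg)\circ u$ gives
\[
g\circ(g'x_{Q'})\in(g\circ g')x_{Q'}+M^{k+k'+1}.
\]
Taking $g=\kappa$, we see that interchanging two adjacent right factors
raises the filtration by at least $2$. This proves (a) and the first part
of (b). The second part follows from
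$D_{x,z}(gx_Q)-(D_{x,z}g)x_Q=gxx_Q-gx_Qx$.

The commutator of $D_{x,z}$ and $D_{x',z'}$ takes $f$ to
$\pm\kappa\circ f$, with an additional term $\pm f\circ\kappa$ if $z=z'$.
This gives (c).

For (d), view the monomial as a binary tree and mark one leaf in each
minimal subtree with more than $H$ leaves. These subtrees are disjoint,
and any subtree without marks has at most $H$ leaves. So the monomial is a
composition of operations $z_1z_2$, $zu$ and $uz$, where $u$ is a monomial
of degree at most $H$ in ordinary variables. These operations lie in $M^0$
by Lemma~\ref{proper}, and $M^0$ is closed under composition by (b).
\end{proof}

\subsection{}
Fix an algebra $A$. Let $S=T\sqcup Q$ with $|T|=k$ and $|Q|=j$, and let
$I=\Id(A)\cap P(Z;S)$. Consider the $S_{k+j}$-module
\[
N_{k,j}(Z)=(M^k+I)/(M^{k+1}+I).
\]
It is generated by the image of $G(Z;T)x_Q$, which consists of
$S_Q$-invariant vectors. So every $\lambda$ occurring in it satisfies
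$\lambda_1\ge j$, that is, $|\bar\lambda|\le k$.

Given a homomorphism $\theta:N_{k,j}(Z)\to V_\lambda$, call $\mu\vdash k$
a \emph{source} of $\theta$ if $V_\mu$ occurs in the $S_T$-module
$\theta(G(Z;T)x_Q)$. Every nonzero $\theta$ has a source.

\begin{lemma}\label{remove}
Let $q\ge1$ and $\nu=(\lambda_1-q,\bar\lambda)$. If some $\theta$ has a
source with $\mu_1\le\lambda_1-q$, then $\nu$ occurs in $N_{k,j-q}(Z)$. If
every nonzero $\theta$ has such a source, then the multiplicity of $\nu$
in $N_{k,j-q}(Z)$ is at least that of $\lambda$ in $N_{k,j}(Z)$.
\end{lemma}

\begin{proof}
Right multiplication by the last $q$ variables gives a homomorphism
$N_{k,j-q}(Z)\to N_{k,j}(Z)$ of $S_{k+j-q}$-modules. Compose it with
$\theta$ and then with the projection of $V_\lambda$ onto its unique copy
of $V_\nu$. The result depends linearly on $\theta$. By
Lemma~\ref{branch}, it is nonzero if $\theta$ has a source of the stated
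kind.
\end{proof}

The next lemma passes from a composite to a small part of it while keeping
all the variables of $Q$.

\begin{lemma}\label{local}
Let $0<\delta\le1/100$ and $1/4\le b\le1$. Let $\ell$ be an integer with
$H\le\delta\ell$ and $\ell\le\delta\min(k,j)$. Suppose that
$\theta:N_{k,j}(Z)\to V_\lambda$ is nonzero and that
$\omega(\lambda,\mu)\le(1-b)jk$ for all its sources $\mu$. Then there are
$k'\ge\delta\ell$, a set $Z'$ with $1\le|Z'|\le|Z|$, and a partition $\nu$
occurring in $N_{k',j}(Z')$ such that
\[
\nu_1\ge|\bar\nu|\ge(b-15\delta)k'.
\]
\end{lemma}

\begin{proof}
Among the composites $g\in G(Z;T)$ with $w=\theta(gx_Q)\ne0$, choose one
with the largest number of atoms. This number is bounded, since only
$|Z|-1$ atoms have two inputs and all others have positive degree. By
Lemma~\ref{atoms}(c), reordering the operators $D$ in an atom does not
change $w$. Normalize $\|w\|=1$.

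We first cover $T$ by small pieces. From the tree of atoms, repeatedly cut
off a minimal complete subtree of total degree at least $\ell$. Split each
such subtree into its root atom and at most two branches of degree less
than $\ell$. There are at most $k/\ell$ cuts, and the remainder has degree
less than $\ell$. If a root atom involves $s$ operators $D$, divide them
into $\max(1,\lceil s/\ell\rceil)$ groups of size at most $\ell$, and
apply each group separately to the seed of that atom.

Call the resulting atoms, the branches and the remainder \emph{segments}.
There are at most $4k/\ell+1\le5k/\ell$ segments. Each has degree at most
$\ell+H\le2\ell$ and at most $|Z|$ inputs. Their sets of ordinary
variables cover $T$. Only variables of seeds are repeated, so the sum of
their degrees is at most $k+Hk/\ell\le(1+\delta)k$.

For $y\in T$ put
\[
b_y=1-\frac1j\sum_{t\in Q}\langle(y\,t)w,w\rangle\in[0,2].
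\]
The hypothesis gives $\sum_{y\in T}b_y\ge bk$. Segments of degree less
than $\delta\ell$ contribute at most $10\delta k$ to this sum. Hence some
segment $h\in G(Z';T')$ has degree $k'\ge\delta\ell$ and satisfies
\begin{equation}\label{avg}
\frac1{k'}\sum_{y\in T'}b_y\ge\frac{b-10\delta}{1+\delta}\ge b-11\delta .
\end{equation}

After reordering the operators $D$ in one atom if necessary, we have
$g=\varphi(h)$. Here $\varphi$ consists of applying operators $D$ and
composing with fixed composites, and the ordinary variables it introduces
are those of $T\setminus T'$. The same recipe defines a map
\[
\varphi:P(Z';T'\cup Q)\to P(Z;T\cup Q).
\]
It commutes with $S_{T'\cup Q}$ and preserves identities of $A$. By
Lemma~\ref{atoms}(b), it takes $M^l$ into $M^{l+k-k'}$, and
$\varphi(hx_Q)\equiv gx_Q$ modulo $M^{k+1}$. So $w$ lies in a homomorphic
image of $N_{k',j}(Z')$.

Decompose $w$ orthogonally according to its types $\nu$ under
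$S_{T'\cup Q}$ and $\mu'$ under $S_{T'}$. Every component is
$S_Q$-invariant, and every $\nu$ that appears occurs in $N_{k',j}(Z')$. By
\eqref{avg}, some nonzero component has
$\omega(\nu,\mu')\le(1-b+11\delta)jk'$. The lower bound in
Lemma~\ref{content} now gives
\[
|\bar\nu|\ge(b-11\delta-2k'/j)k'\ge(b-15\delta)k'.
\]
Finally, $\nu_1\ge j\ge k'\ge|\bar\nu|$.
\end{proof}

\subsection{}
Now assume that $\alpha=\uexp(A)$ lies in $(1,2)$. On $(1/2,1)$ the
function $\Phi(t)$ decreases from $2$ to $1$ and exceeds $1/t$. So we can
fix $p\in(1/2,1)$ with
\[
1/p<\alpha<\Phi(p).
\]
Put $\eta=2p-1$ and $\delta=\eta/100$.

Fix also an integer $z_0$, and consider only sets $Z$ with
$1\le|Z|\le z_0$. If $H$ is large enough in terms of $A$, $p$ and $z_0$,
then every $\lambda$ occurring in $N_{k,j}(Z)$ with $m=k+j\ge H$ satisfies
\begin{equation}\label{gap}
\lambda_1\ge|\bar\lambda|\quad\Longrightarrow\quad
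\lambda_1>pm,\ \text{ equivalently }\ \lambda_1-|\bar\lambda|>\eta m .
\end{equation}
Indeed, otherwise \eqref{dim} and \eqref{Phi} give
$c_{m+|Z|}(A)\ge\Phi(p)^m/(m+1)^2$, which is false for large $m$. We
assume \eqref{gap} in the next two lemmas. Their constants depend only on
$p$, and not on $z_0$ or $H$.

\begin{lemma}\label{half}
There is $K_1\ge1$ with the following property. If $k\ge K_1H$ and
$\lambda$ occurs in $N_{k,j}(Z)$ with $\lambda_1\ge|\bar\lambda|$, then
$|\bar\lambda|<(1/2-\eta/4)k$.
\end{lemma}

\begin{proof}
Call $(k,r)$ \emph{bad} if some $\lambda$ occurring in some $N_{k,j}(Z)$
has
\[
\lambda_1\ge|\bar\lambda|=r\ge(1/2-\eta/4)k.
\]
Put $c=\delta^2\eta/4$. We claim that a bad pair with $ck\ge H$ produces a
bad pair $(k',r')$ with $k'\ge ck$ and $r'/k'\ge r/k+\eta/2$.

Keeping $Z$, $k$ and $\bar\lambda$ fixed, choose $j$ minimal subject to
$\lambda$ occurring and $\lambda_1\ge r$. By \eqref{gap} we have
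$\lambda_1>r+\eta k$, so $j=\lambda_1+r-k>\eta k/2$. Take a nonzero
$\theta:N_{k,j}(Z)\to V_\lambda$. Every source has $\mu_1=\lambda_1$,
since otherwise Lemma~\ref{remove} with $q=1$ contradicts the minimality
of $j$. By Lemma~\ref{content},
\[
\omega(\lambda,\mu)\le j\mu_2\le j(k-\lambda_1).
\]
Apply Lemma~\ref{local} with $b=\lambda_1/k$ and
$\ell=\lfloor\delta\eta k/2\rfloor$. We have $\delta\ell\ge ck\ge H$ and
$b-15\delta\ge r/k+\eta/2$, which proves the claim.

Since $r\le k$ for every bad pair, this step cannot be repeated
$s=\lceil2/\eta\rceil$ times. Thus $K_1=c^{-s}$ works.
\end{proof}

\begin{lemma}\label{decay}
There is $K$ such that, for $k,j\ge KH$ and $q=\lceil\eta j/6\rceil$,
\[
\dim N_{k,j}(Z)\le(k+j+1)\,p^{-q}\dim N_{k,j-q}(Z).
\]
\end{lemma}

\begin{proof}
Take $K=2K_1/\delta^2$ and $\ell=\lfloor\delta\min(k,j)\rfloor$, so that
$\delta\ell\ge K_1H$. Every nonzero $\theta:N_{k,j}(Z)\to V_\lambda$ has a
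source $\mu$ with
\[
\omega(\lambda,\mu)>(1/2+\eta/12)jk.
\]
Otherwise Lemma~\ref{local} with $b=1/2-\eta/12$ would contradict
Lemma~\ref{half}, because $\eta/12+15\delta<\eta/4$.

The first upper bound in Lemma~\ref{content} gives $\lambda_1-j>k/2$, so
$|\bar\lambda|<k/2$. The second, together with $\mu_2\le k/2$, gives
\[
(\lambda_1-\mu_1)(\mu_1-k/2)>\eta jk/12.
\]
Hence $\mu_1>k/2$ and $\lambda_1-\mu_1\ge q$.

By Lemma~\ref{remove}, the multiplicity of $\nu=(\lambda_1-q,\bar\lambda)$
in $N_{k,j-q}(Z)$ is at least that of $\lambda$ in $N_{k,j}(Z)$. Moreover
$\nu_1\ge\mu_1>|\bar\nu|$, so $\nu_1>p|\nu|$ by \eqref{gap}. Now
\eqref{dim} yields
\[
\frac{d_\lambda}{d_\nu}\le(k+j+1)\prod_{s=1}^q\frac{|\nu|+s}{\nu_1+s}
\le(k+j+1)\,p^{-q}.
\]
Distinct $\lambda$ give distinct $\nu$, so summing over $\lambda$ proves
the lemma.
\end{proof}

\subsection{}
We can now prove the main results of this section.

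\begin{theorem}\label{t1}
Let $A$ be any algebra with $1<\uexp(A)<2$. Then
$\uexp(A^\#)=\uexp(A)+1$. If $\exp(A)$ exists, then $\exp(A^\#)$ exists
and equals $\exp(A)+1$.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{binom}. For the lower bound, fix
$\varepsilon>0$ so small that $\sigma=K\varepsilon<1/2$ and
$\Phi(\sigma)\alpha^\sigma<\alpha$. Put $z_0=\lfloor2/\varepsilon\rfloor$
and $H=\lfloor\varepsilon n\rfloor$. For large $n$, condition \eqref{gap}
holds, and Lemma~\ref{atoms}(d) gives
\begin{equation}\label{sum}
c_n(A)\le\sum_{\substack{Z\subseteq\{x_1,\dots,x_n\}\\1\le|Z|\le z_0}}\
\sum_{k+j=n-|Z|}\dim N_{k,j}(Z).
\end{equation}
The number of terms is polynomial in $n$. Let $g_k(Z)$ be the dimension of
$G(Z;T)$ modulo $\Id(A)$, where $|T|=k$. Then
\[
\dim N_{k,j}(Z)\le\binom{k+j}kg_k(Z),\qquad g_k(Z)\le c_{k+|Z|}(A).
\]
Also $c_s(A)\le\alpha^se^{o(n)}$ uniformly for $s\le n$.

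A term of \eqref{sum} with $k<KH$ is therefore at most
$(\Phi(\sigma)\alpha^\sigma)^ne^{o(n)}$. By Lemma~\ref{decay}, a term with
$k,j\ge KH$ is at most $\alpha^n(p\alpha)^{-\eta KH/6}e^{o(n)}$. Both
bounds are exponentially smaller than $\alpha^n$.

Let $n$ run through a sequence along which $\sqrt[n]{c_n(A)}\to\alpha$.
Then some term with $j<KH\le\sigma n$ is at least $\alpha^ne^{-o(n)}$. For
this term,
\[
(1-\sigma)n-z_0\le k\le n,\qquad
g_k(Z)\ge\alpha^n\Phi(\sigma)^{-n}e^{-o(n)}.
\]
Put $t=\alpha/(\alpha+1)$, and let $m$ be any integer with
$n=\lfloor tm\rfloor$. Composites are proper and
$\Id(A^\#)\subseteq\Id(A)$, so Lemma~\ref{proper} gives
\[
c_m(A^\#)\ge\binom{m-|Z|}k\,g_k(Z).
\]
The lower limit of $\sqrt[m]{c_m(A^\#)}$ along these $m$ is thus at least
\[
\Bigl(\frac{\alpha}{\Phi(\sigma)}\Bigr)^t
\min_{(1-\sigma)t\le u\le t}\Phi(u).
\]
As $\varepsilon\to0$, this tends to $\alpha^t\Phi(t)=\alpha+1$. If
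$\exp(A)$ exists, the argument applies to all large $n$, and hence to all
large $m$.
\end{proof}

\begin{theorem}\label{t2}
There is an algebra $A$ with $\exp(A)=\alpha$ and $\exp(A^\#)=\beta$ if
and only if one of the following holds:
\begin{itemize}
\item[(i)] $\alpha\in\{0,1\}$ and $\beta=1$;
\item[(ii)] $1\le\alpha<2$ and $\beta=\alpha+1$;
\item[(iii)] $2\le\alpha\le\beta\le\alpha+1$.
\end{itemize}
\end{theorem}

\begin{proof}
We always have $\alpha\le\beta\le\alpha+1$, and $\alpha\notin(0,1)$. By
\eqref{binom}, either $\beta=1$ or $\beta\ge2$. Necessity now follows from
Theorem~\ref{t1}.

The pairs in (i) come from a nilpotent algebra and from $F$. For every
real $\gamma\ge1$ there is an algebra $B_\gamma$ with $x(yz)\equiv0$ and
$\exp(B_\gamma)=\gamma$. For $\gamma>1$ this is \cite[Theorem 1 and the
proof of Corollary 1]{ZR}; see also \cite{GMZ}. For $\gamma=1$ take the
algebra with basis $z,a$ whose only nonzero product is $za=z$; it has
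$c_n=n$. Proposition~\ref{leftnil} gives the pairs in (ii).

For (iii), put $A=B_{\alpha-1}^\#\oplus B_{\beta-1}$. Then
$\exp(A)=\max(\alpha,\beta-1)=\alpha$. By \S2.1,
\[
\Id((A_1\oplus A_2)^\#)=\Id(A_1^\#)\cap\Id(A_2^\#).
\]
Also $A_1^\#\cong A_1\oplus F$ when $A_1$ is unital. Hence
$\exp(A^\#)=\max(\alpha,\beta)=\beta$.
\end{proof}

\section{Exponents of finite-dimensional algebras}

\subsection{}
Let $\dim A=d\ge1$. Let $\cO$ be the graded algebra of polynomial
functions on $A^d$, and let $\xi_1,\dots,\xi_d\in A\otimes\cO$ be the
generic elements. The group $GL_d$ acts by linear substitutions of the
$\xi_i$. For a submodule $W\subseteq\cO$, let $\Lambda(W)$ be the set of
partitions labelling its irreducible constituents.

Let $W_n^s\subseteq\cO_n$ be the span of the coordinates of all products
of $n$ generic elements and at most $s$ elements of $A$. Any order, any
bracketing and repetitions are allowed.

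\begin{lemma}\label{SW}
We have $c_n(A)\le n^{O(1)}\max\{d_\lambda:\lambda\in\Lambda(W_n^0)\}$,
where the maximum of the empty set is $0$. For fixed $s$, every
$\lambda\in\Lambda(W_n^s)$ satisfies $d_\lambda\le n^{O(1)}c_n(A)$.
\end{lemma}

\begin{proof}
Let $\widetilde W_n^s\subseteq(A^*)^{\otimes n}$ be the $S_n$-module
defined in the same way from multilinear products in $x_1,\dots,x_n$. Then
\[
c_n(A)\le d\dim\widetilde W_n^0,\qquad
\dim\widetilde W_n^s\le\sum_{t\le s}d^{t+1}c_{n+t}(A).
\]
By Schur--Weyl duality, $V_\lambda$ occurs in $\widetilde W_n^s$ exactly
when $\lambda\in\Lambda(W_n^s)$. The total number of irreducible summands
of $(A^*)^{\otimes n}$ is polynomial in $n$. It remains to apply
\eqref{cherry}.
\end{proof}

Let $C\subseteq\cO$ be a finitely generated graded $GL_d$-stable
subalgebra containing $1$. By the Had\v ziev--Grosshans theorem \cite{Gr},
the invariants of a maximal unipotent subgroup in $C$ form a finitely
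generated algebra. Since $C$ is a domain, $\Lambda(C)$ is a finitely
generated monoid.

If $C\ne\CC$, the convex hull $\Delta(C)$ of the points
$\lambda/|\lambda|$, $0\ne\lambda\in\Lambda(C)$, is therefore a rational
polytope. Put
\[
\gamma(C)=\max_{\Delta(C)}\Phi\in E,\qquad\gamma(\CC)=0.
\]

\begin{lemma}\label{moment}
Let $C\ne\CC$. Then $d_\lambda\le n^{O(1)}\gamma(C)^n$ for all
$\lambda\in\Lambda(C_n)$. For every $n$ there is $\lambda\in\Lambda(C)$
with $n\le|\lambda|\le n+O(1)$ and $d_\lambda\ge n^{O(1)}\gamma(C)^n$.
\end{lemma}

\begin{proof}
The upper bound is \eqref{Phi}. Write a maximum point as a convex
combination $x=\sum t_i\lambda^{(i)}/|\lambda^{(i)}|$, where the
$\lambda^{(i)}$ generate $\Lambda(C)$. The partition
\[
\lambda=\sum\bigl\lceil nt_i/|\lambda^{(i)}|\bigr\rceil\lambda^{(i)}
\]
equals $nx+O(1)$. Hence $|\lambda|\log\Phi(\lambda)=n\log\Phi(x)+O(\log n)$,
and \eqref{Phi} applies again.
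\end{proof}

\subsection{}
Let $\cM\subseteq\operatorname{End}(A)$ be the unital associative algebra
generated by the left and right multiplications $L_a,R_a$. Fix a
Wedderburn--Malcev decomposition
\[
\cM=B_1\oplus\dots\oplus B_q\oplus J,
\]
where the $B_i$ are matrix algebras and $J$ is the radical. Let $e_i$ be
the unit of $B_i$ and $\rho_i:\cM\to B_i$ the projection. Put
$e_U=\sum_{i\in U}e_i$. All maps are extended $\cO$-linearly, and $\tr$
denotes the trace on $A$.

A \emph{word} is a nonempty product of operators $L_u,R_u$, where the $u$
are monomials in the generic elements. Let $C_U\subseteq\cO$ be generated
by $1$ and the traces $\tr(e_Uw)$ of all words $w$. This subalgebra is
graded and $GL_d$-stable.

A \emph{decorated product} is an expression built from elements of $A$ by
multiplying and by applying operators from $\cM$. Call
$U\subseteq\{1,\dots,q\}$ \emph{admissible} if some decorated product with
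nonzero value involves every $e_i$, $i\in U$. Subsets of admissible sets
are admissible.

\begin{lemma}\label{frame}
Let $U\ne\varnothing$ be admissible. There is a multilinear form
$\Psi((y_i)_{i\in U})$ in arguments $y_i\in\cM$ with the following
properties:
\begin{itemize}
\item it is a coordinate of a fixed decorated product in which each
$e_iy_ie_i$ is inserted once;
\item it depends only on the elements $\rho_i(y_i)$;
\item $\Psi(1,\dots,1)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
In a decorated product witnessing admissibility, replace one occurrence of
each $e_i$ by a variable operator. This gives a multilinear map $f$ with
$f((e_i)_i)\ne0$. Choose $u_i\in J^{a_i}$ and $v_i\in J^{b_i}$, where
$J^0=\cM$, so that $f((u_ie_iv_i)_i)\ne0$ and $\sum(a_i+b_i)$ is maximal.

Let $\Psi$ be a coordinate of $f((u_ie_iy_ie_iv_i)_i)$ that is nonzero at
$(1,\dots,1)$. If $y_i\in B_l$ with $l\ne i$, then $e_iy_ie_i=0$. If some
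$y_i$ lies in $J$, then $\Psi$ vanishes by maximality.
\end{proof}

\begin{lemma}\label{lower}
If $U$ is admissible, there is $s$ such that $(C_U)_n\subseteq W_n^s$ for
all $n\ge1$.
\end{lemma}

\begin{proof}
Fix $i\in U$ and a basis $E_1,\dots,E_r$ of matrix units of $B_i$. The
formula $y_{ab}e_i=\sum_cE_{ca}yE_{bc}$ extracts the entries of a matrix
$y\in B_i$. So there is a multilinear associative polynomial
$\Theta(y_1,\dots,y_r)$ with coefficients in $B_i$ whose value on $B_i$ is
$\det(y_1,\dots,y_r)e_i$. The determinant is taken in the chosen basis.

For $y\in B_i$ we have
\[
\sum_{l=1}^r\Theta(y_1,\dots,yy_l,\dots,y_r)=\tau(y)\,\Theta(y_1,\dots,y_r),
\]
where $\tau(y)$ is the trace of left multiplication by $y$ on $B_i$.
Moreover, $\tau(\rho_i(w))$ is a fixed nonzero multiple of $\tr(e_iw)$.

Iterating this identity, we obtain the following. For any words
$w_1,\dots,w_t$, the element $\prod_l\tr(e_iw_l)\,e_i$ is the image under
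$\rho_i$ of a linear combination of operators
\[
\Theta(w_1'E_1,\dots,w_r'E_r),
\]
where each $w_l'$ is a possibly empty product of the given words. The
number of constant operators in these expressions is bounded independently
of $t$ and of the words.

Do this for every $i\in U$ and substitute the results into $\Psi$. We
obtain $\Psi(1,\dots,1)$ times any prescribed product of traces
$\tr(e_iw)$, $i\in U$. Each constant operator is a combination of products
of boundedly many multiplications by elements of $A$. So this product of
traces lies in $W_n^s$, where $n$ is its degree and $s$ is fixed. Finally,
$\tr(e_Uw)=\sum_{i\in U}\tr(e_iw)$.
\end{proof}

Let $\mathcal U$ be the family of nonempty sets that are intersections of
one or more maximal admissible sets.

\begin{lemma}\label{upper}
For every $U\in\mathcal U$ the algebra $C_U$ is finitely generated. There
is $t_0$ such that, for all $n$,
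\[
W_n^0\subseteq\sum_{U\in\mathcal U}C_U\,\cO_{\le t_0}.
\]
\end{lemma}

\begin{proof}
Let $A_U$ be the space $e_UA$ with the product $e_U(ab)$. For a monomial
$u$ in the generic elements, let $u^U$ be its value in $A_U\otimes\cO$ at
$e_U\xi_1,\dots,e_U\xi_d$.

Insert $1=\sum e_i$ at every leaf of $u$ and after every multiplication.
A term of the expansion vanishes unless its set of indices is admissible.
The terms whose indices all lie in $U$ add up to $u^U$. By
inclusion--exclusion over the maximal admissible sets, $u$ is a linear
combination of the $u^U$ with $U\in\mathcal U$.

Fix $U\in\mathcal U$, $i\in U$ and $l\notin U$. We claim that
\[
\rho_i(L_a)=\rho_i(R_a)=0
\]
for every $a$ in the ideal $I_l=\cM e_lA$ of $A$. There is a maximal
admissible set $U'\supseteq U$ with $l\notin U'$. If the claim fails,
then, since $B_i$ is simple, the ideal of $\cM$ generated by these
operators contains some $y$ with $\rho_i(y)=e_i$. In the form $\Psi$ for
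$U'$, put $y$ in position $i$ and $1$ in the other positions. The value is
nonzero. Expanding $y$ gives a nonzero decorated product involving $e_l$
and every $e_{i'}$, $i'\in U'$. This contradicts the maximality of $U'$
and proves the claim.

By induction on the degree, $u^U\equiv u$ modulo
$\sum_{l\notin U}I_l\otimes\cO$. Thus
$\rho_i(L_{u^U})=\rho_i(L_u)$ for $i\in U$, and likewise for $R$. The
trace of an element of $\cM$ depends only on its images under the
$\rho_i$. It follows that
\begin{equation}\label{traces}
\text{the trace of a word $w$ computed in $A_U$ equals }\tr(e_Uw).
\end{equation}

Now let $V=e_UA$, and let $GL(V)$ act on
\[
Y=\operatorname{Hom}(V\otimes V,V)\oplus V^d.
\]
We use two classical theorems. The first fundamental theorem says that the
invariants are spanned by complete contractions. Hilbert's theorem says
that they form a finitely generated algebra, and that the equivariant
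polynomial maps $Y\to V$ form a finitely generated module over it.

In the graph of a complete contraction every vertex has exactly one
outgoing edge. A product vertex has two incoming edges, and a vector
vertex has none. So each connected component is a cycle with trees
attached, and its value is the trace of a word. Hence the invariants are
generated by the traces of words.

Specialize the product to that of $A_U$ and the vectors to the $e_U\xi_i$.
By \eqref{traces}, the algebra of invariants maps onto $C_U$, which is
therefore finitely generated. Monomials in the $d$ vectors are equivariant
maps $Y\to V$. So the coordinates of all $u^U$ lie in
$C_U\cO_{\le t_0}$, where $t_0$ bounds the degrees of the module
generators.
\end{proof}

\begin{theorem}\label{t3}
The PI-exponent of every finite-dimensional algebra $A$ over a field of
characteristic zero exists. It equals
$\gamma=\max_{U\in\mathcal U}\gamma(C_U)$. If $A$ is not nilpotent, then
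$\gamma\in E$, and there is a constant $c$ such that
\[
n^{-c}\gamma^n\le c_n(A)\le n^c\gamma^n\qquad(n\ge2).
\]
\end{theorem}

\begin{proof}
Let $n>t_0$ and $\lambda\in\Lambda(W_n^0)$. By Lemma~\ref{upper},
$\lambda$ occurs in $(C_U)_{n-t}\otimes\cO_t$ for some $U\in\mathcal U$
and $t\le t_0$. So $\lambda$ is obtained by adding $t$ boxes to some
$\mu\in\Lambda((C_U)_{n-t})$, and $d_\lambda\le n^td_\mu$. If $\gamma=0$,
there is no such $\mu$, and $A$ is nilpotent. Otherwise Lemmas~\ref{SW}
and~\ref{moment} give the upper bound.

For the lower bound, choose $U\in\mathcal U$ with $\gamma(C_U)=\gamma>0$.
Take $\lambda\in\Lambda(C_U)$ as in Lemma~\ref{moment}, so that
$m=|\lambda|$ lies between $n$ and $n+O(1)$. Lemmas~\ref{lower}
and~\ref{SW} give $c_m(A)\ge n^{O(1)}\gamma^n$. By \eqref{cherry}, a bound
of the same form holds for $c_n(A)$.
\end{proof}

\subsection{}
It remains to determine which values occur.

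\begin{lemma}\label{realize}
For every $\gamma\in E$ there is a finite-dimensional algebra $A$ with
$x(yz)\equiv0$ and $\exp(A)=\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma=\max_\Delta\Phi$, where $\Delta\subseteq\Sigma_r$ has rational
vertices $v_1,\dots,v_s$. Choose $m\ge1$ with all $mv_l$ integral. Take
$s$ disjoint directed cycles of length $m$. Label the edges of the $l$th
cycle by letters $a_1,\dots,a_r$ with multiplicities $mv_l$. For each
$l<s$, add one edge labelled $a_0$ from the $l$th cycle to the next.

Let $A$ have as a basis the vertices of this graph and the letters. Put
$za=z'$ when there is an edge $z\to z'$ labelled $a$, and let all other
products be zero. Then $x(yz)\equiv0$.

The nonzero left-normed products of $n\ge2$ basis elements correspond to
the paths of length $n-1$. There are polynomially many such paths. Their
vectors of letter counts lie within $O(1)$ of $n\Delta$, and every point
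of $n\Delta$ is within $O(1)$ of one of them. Let $X$ be the set of all
rearrangements of the corresponding $n$-tuples of basis elements.
Stirling's formula gives $|X|=n^{O(1)}\gamma^n$.

Every multilinear polynomial vanishes on the basis tuples outside $X$, so
$c_n(A)\le|X|\dim A$. Conversely, choose a basis of $P_n(A)$ consisting of
left-normed monomials. Each tuple in $X$ gives a nonzero value to one of
these monomials, and each monomial is nonzero on only polynomially many
basis tuples. Hence $c_n(A)\ge n^{O(1)}|X|$.
\end{proof}

\begin{theorem}\label{t4}
The set of PI-exponents of finite-dimensional algebras over $F$ is
$\{0\}\cup E$. The set of PI-exponents of nonzero finite-dimensional
unital algebras over $F$ is $\{1\}\cup(1+E)$.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{t3} and
Lemma~\ref{realize}. By Proposition~\ref{leftnil}, adjoining a unit to the
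algebras of Lemma~\ref{realize} gives every value in $1+E$. Also
$\exp(F)=1$.

Conversely, let $A$ be unital and $U\in\mathcal U$. The linear form
$\chi(a)=\tr(e_UL_a)/\tr(e_U)$ satisfies $\chi(1)=1$. Write
$\xi_i=\chi(\xi_i)1+\xi_i'$. Then $\cO=\cO''\otimes\cO'$, where $\cO''$ is
generated by the $\chi(\xi_i)$ and $\cO'$ by the coordinates of the
$\xi_i'$. Note that $\cO''\subseteq C_U$.

A word in the $\xi_i$ is an $\cO''$-linear combination of the identity
operator and words in the $\xi_i'$, and conversely. Hence
$C_U=\cO''\otimes C'$, where $C'$ is generated by $1$ and the traces
$\tr(e_Uw)$ of words $w$ in the $\xi_i'$. The algebra $C'$ is graded and
$GL_d$-stable. It is finitely generated, being a quotient of $C_U$.

Since $\dim\ker\chi=d-1$, every $\mu\in\Lambda(C')$ has at most $d-1$
rows. Since $\cO''$ is the symmetric algebra of $\CC^d$, Pieri's rule
shows that $\Lambda(C_U)$ consists of all $\lambda$ obtained by adding a
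horizontal strip to some $\mu\in\Lambda(C')$. For fixed $\mu$ and $n$,
there are polynomially many such $\lambda\vdash n$, and
\[
\sum_\lambda d_\lambda=\binom n{|\mu|}d_\mu .
\]
Lemma~\ref{moment} and the binomial theorem now give
$\gamma(C_U)=1+\gamma(C')$. As $\gamma(C')\in\{0\}\cup E$, the result
follows from Theorem~\ref{t3}.
\end{proof}

\begin{corollary}\label{c1}
The PI-exponent of a finite-dimensional algebra is an algebraic number.
\end{corollary}

\begin{proof}
The function $\log\Phi$ is strictly concave, so it has a unique maximum
point $x$ on a rational polytope $\Delta$. Let $\Delta'$ be the face
containing $x$ in its relative interior. Discard the coordinates that
vanish at $x$; they vanish on all of $\Delta'$.

The point $x$ is the unique positive point of the affine hull of $\Delta'$
satisfying $\sum v_i\log x_i=0$ for every direction $v$ of that hull. For
an integral basis of directions these equations read
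$\prod x_i^{v_i}=1$. So $\{x\}$ is a semialgebraic set defined over
$\mathbb Q$, and the $x_i$ are algebraic. If $y$ is a vertex of $\Delta'$,
taking $v=x-y$ gives $\Phi(x)=\prod x_i^{-y_i}$. This number is algebraic
because the $y_i$ are rational.
\end{proof}

\begin{corollary}
If $\dim A<\infty$, then both $\exp(A)$ and $\exp(A^\#)$ exist. If
$\exp(A)<2$, their difference is $0$ or $1$. This alternative fails for
some finite-dimensional algebra with $\exp(A)=2$.
\end{corollary}

\begin{proof}
The first two statements follow from Theorems~\ref{t3} and~\ref{t2}. Let
$A_1$ and $A_2$ be the algebras of Lemma~\ref{realize} for the one-point
polytopes $\{(1)\}$ and $\{(2/3,1/3)\}$. As in the proof of
Theorem~\ref{t2}, the algebra $A=A_1^\#\oplus A_2$ has $\exp(A)=2$ and
$\exp(A^\#)=1+3/\sqrt[3]4\approx2.89$.
\end{proof}

\end{document}
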